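# Subexponential computation of high-order perturbation series for quantum lattice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is given for the Rayleigh-Schrödinger series of ground-state energies, expectation values and static susceptibilities of finite-range quantum lattice models. In any fixed spatial dimension $d$ it yields all terms up to order $\nu$ in time $\exp[O(\nu^{d/(d+1)}\log\nu)]$ per site, whereas earlier bounds are exponential in $\nu$ or worse. It applies to spins, fermions and bosons, with or without disorder, and treats all fillings of the Bose-Hubbard model at once. A variant needs only polynomial memory. For general models the exponent $d/(d+1)$ cannot be lowered unless 3-SAT with $q$ clauses can be solved in time $\exp[O(q^{c})]$ for some $c<1$.

## I. Introduction

Series expansions are among the few tools for strongly correlated lattice systems that work in the thermodynamic limit and have no sign problem [1]. One writes

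$$H=H_0+\lambda V,\qquad H_0=\sum_i h_i,\qquad V=\sum_i v_i, \tag{1}$$

where $h_i$ and $v_i$ act near site $i$ of a $d$-dimensional lattice with $M$ sites, and $H_0$ is diagonal in a product basis. The ground-state energy and its derivatives are then expanded in $\lambda$. The accuracy attainable is set by how fast the cost grows with the order $\nu$.

The connected cluster method [1] lists all clusters of up to $\nu$ bonds and works in their Hilbert spaces. Eckardt's process chain approach [2,3] avoids these spaces by summing Kato's formula [4] over sequences of elementary processes. This opened up the Bose-Hubbard model at large filling and dimension, at the price of up to $\nu!$ orderings for each of exponentially many diagrams. Later work added degenerate states [5], symbolic filling [6] and cluster expansions for arbitrary $d$ [7], still proceeding diagram by diagram. The best proven bound known to me is $Me^{O(\nu)}$, obtained for qubits by Bravyi, DiVincenzo and Loss from the Kirkwood-Thomas equations [8]. Cluster-expansion algorithms at nonzero temperature are likewise exponential in the truncation order [9,10].

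A subexponential method must overcome two obstacles. (i) There are too many diagrams to list, so they must be summed collectively, region by region. (ii) Each energy denominator depends on the state of the entire lattice, so the weight of a diagram does not factorize over regions. Both obstacles are removed below, and the resulting running time is

$$M\exp\!\big[O\big(\nu^{d/(d+1)}\log\nu\big)\big]. \tag{2}$$

The denominators are eliminated by expressing the corrections through polynomially many moments of $H$. The lattice is then cut by walls on which few processes occur. Process chains are enumerated on the walls only, and the cells between the walls are treated independently of each other.

Several ingredients have precedents.

- Placing cuts by a pigeonhole argument is the shifting technique [11]. Zbarsky used such cuts to count self-avoiding walks of length $\nu$ in time $\exp[O(\nu^{1-1/d}\log\nu)]$ [12], and a recent preprint obtains high-temperature series of Ising models in time $\exp[O(\nu^{1-1/d})]$ [13]. These are the closest earlier results, but obstacle (ii) does not arise in them.
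- The exponent $d/(d+1)$ occurs in Loui's crossing-sequence simulation of Turing machines with a $d$-dimensional tape [14].
- Summing over the gates that cross a cut, and saving memory by recursion, are familiar from circuit simulation [15].
- Energies are extracted from moments in the $t$-expansion [16], and the subtraction in Sec. III B is that of the finite lattice method [17].

To my knowledge, the bound (2) for quantum ground-state series, the matching hardness result, and the consequence drawn in Sec. III F are new.

Section II reduces perturbation theory to products of local factors. Section III proves (2), extends it, and shows in which sense it is optimal. Sections IV and V summarize the method and its limits.

## II. General perturbation expansion

### A. Problem

Let $H_0=\sum_eE_e|e\rangle\langle e|$ act on a finite-dimensional space, with $E_g=0$ and $E_e\ge\Delta>0$ for $e\ne g$. The perturbation $V$ need not be Hermitian. We seek the coefficients, for $k\le\nu$, of the eigenvalue

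$$E(\lambda)=\sum_{k\ge1}E^{(k)}\lambda^k$$

that emerges from $E_g$.

A *chain* of length $k$ is a sequence $g=e_0,e_1,\dots,e_k$ with $\langle e_{j+1}|V|e_j\rangle\neq0$ for all $j$. It is *closed* if $e_k=g$. Kato's formula [2,4] has the form

$$E^{(k)}=\langle g|V(SV)^{k-1}|g\rangle+\cdots,\qquad S=-\sum_{e\ne g}\frac{|e\rangle\langle e|}{E_e}. \tag{3}$$

The omitted terms are products of two or more matrix elements $\langle g|VS^{\beta_1}VS^{\beta_2}\cdots V|g\rangle$ with $k$ factors $V$ in total. Thus $E^{(k)}$ is a homogeneous polynomial of degree $k$ in the entries of $V$, and it involves only closed chains of length at most $k$.

### B. Energy corrections from moments

Define the moments $\mathcal M_m(\lambda)=\langle g|H^m|g\rangle$. For a polynomial $Q(\zeta)=\sum_mQ_m\zeta^m$ with $Q(0)=1$, put

$$R(\lambda)=\frac{\langle g|HQ(H)|g\rangle}{\langle g|Q(H)|g\rangle}=\frac{\sum_mQ_m\mathcal M_{m+1}}{\sum_mQ_m\mathcal M_m}=\sum_kR^{(k)}\lambda^k. \tag{4}$$

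The denominator equals 1 at $\lambda=0$. Let $\mathcal K$ be a set of basis states containing all chains of length at most $\nu$. Let $\Omega$ be a finite set of positive numbers containing the energies of all states of $\mathcal K$ other than $g$.

**Lemma 1.** *The following holds for all $k\le\nu$.*

*(a) If $Q(\zeta)=\prod_{\omega\in\Omega}(1-\zeta/\omega)^{\nu+1}$, then $R^{(k)}=E^{(k)}$.*

*(b) Suppose that $\Omega\subset[\Delta,E_*]$ and $\|V\|\le V_*$. If $Q(\zeta)=(1-\zeta/E_*)^K$ and $\eta\equiv(2E_*/\Delta)\,e^{-K\Delta/2E_*}\le1/6$, then*

$$|R^{(k)}-E^{(k)}|\le3E_*\eta\,(16V_*/\Delta)^k. \tag{5}$$

*Proof.* Up to order $\nu$, both $E$ and the moments involve only closed chains of length at most $\nu$. We may therefore replace $H$ by its compression to the span of $\mathcal K$, which does not increase $\|V\|$. We use the identity

$$R-E=\frac{\langle g|(H-E)Q(H)|g\rangle}{\langle g|Q(H)|g\rangle}. \tag{6}$$

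(a) For small $\lambda$, let $\Pi_\omega(\lambda)$ be the spectral projector of $H$ for the eigenvalues emerging from the unperturbed level $\omega$. These projectors are analytic, commute with $H$, and sum to 1. We have $(H-E)\Pi_0=0$. For $\omega>0$ we have $(H-\omega)\Pi_\omega=O(\lambda)$, and hence $Q(H)\Pi_\omega=O(\lambda^{\nu+1})$. So (6) is $O(\lambda^{\nu+1})$.

(b) Let $\lambda$ be complex with $|\lambda|\le\Delta/16V_*$. Whenever $\zeta$ is at distance at least $\Delta/4$ from $\{0\}\cup[\Delta,E_*]$, the Neumann series gives

$$\|(\zeta-H)^{-1}\|\le\frac{16}{3\Delta},\qquad\|(\zeta-H)^{-1}-(\zeta-H_0)^{-1}\|\le\frac4{3\Delta}.$$

The spectrum therefore lies inside two contours: the circle $|\zeta|=\Delta/4$, and the curve $\mathcal C$ at distance $\Delta/4$ from $[\Delta,E_*]$. Integration over the circle gives $\|\Pi_0(\lambda)-|g\rangle\langle g|\|\le1/3$. Hence the circle encloses only the simple eigenvalue $E$, and $|\langle g|\Pi_0|g\rangle|\ge2/3$.

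The curve $\mathcal C$ has length at most $2E_*$. On it, $|\zeta-E|\le3E_*/2$ and

$$\left|\frac{Q(\zeta)}{Q(E)}\right|\le\left(\frac{E_*-3\Delta/4}{E_*-\Delta/4}\right)^K\le e^{-K\Delta/2E_*}.$$

Divide numerator and denominator of (6) by $Q(E)$ and write both as contour integrals. The curve $\mathcal C$ contributes at most $(16E_*/3\pi\Delta)e^{-K\Delta/2E_*}\le\eta$ to the denominator, which thus has modulus at least $1/2$. The circle contributes nothing to the numerator, and $\mathcal C$ contributes at most $3E_*\eta/2$. So $R-E$ is analytic and bounded by $3E_*\eta$ on the disc of allowed $\lambda$. Cauchy's estimate gives (5). ∎

As an illustration, take two levels with energies 0 and 1, coupled by $\lambda$, and $\nu=2$. Then $Q=(1-\zeta)^3$, $\mathcal M_1=0$, and $\mathcal M_m=\lambda^2+O(\lambda^3)$ for $m\ge2$. Equation (4) gives $E^{(2)}=-3+3-1=-1$, as it should.

### C. Moments as sums over events

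Split $V=\sum_\alpha u_\alpha$ into elementary *processes*. With a formal variable $\tau$ and any fixed order of the factors, define

$$T=\prod_i(1+\tau h_i)\prod_\alpha(1+\tau\lambda u_\alpha)=1+\tau H+O(\tau^2).$$

Since $(T-1)^m=\tau^mH^m+O(\tau^{m+1})$, we have exactly

$$\mathcal M_m=[\tau^m]\sum_{N=0}^m(-1)^{m-N}\binom mN\langle g|T^N|g\rangle, \tag{7}$$

where $[\tau^m]$ extracts the coefficient of $\tau^m$.

An *event* $\xi=(\alpha,t)$ is the occurrence of process $\alpha$ in the $t$th copy of $T$. We write $u_\xi=u_\alpha$. Expanding the factors that contain $\lambda$ gives

$$\langle g|T^N|g\rangle=\sum_X\lambda^{|X|}w(X). \tag{8}$$

Here $X$ runs over sets of events. The weight $w(X)$ is the matrix element obtained by choosing $\tau u_\xi$ for $\xi\in X$ and 1 for every other event. Only sets with $|X|\le\nu$ are needed. The weights are built from local factors and contain no energy denominators, which disposes of obstacle (ii).

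## III. Lattice system

### A. Bose-Hubbard problem and the class of models

In units of the interaction $U$, and with $\lambda=J/U$, the Bose-Hubbard model is

$$H=\sum_i\Big[\tfrac12 n_i(n_i-1)-\mu n_i\Big]-\lambda\sum_{\langle ij\rangle}\big(b_i^\dagger b_j+b_j^\dagger b_i\big).$$

Consider the Mott state of filling $n$, with rational $\kappa=n-\mu\in(0,1)$. Label the states of a site by $a=n_i-n$, and use the unnormalized basis $|a\rangle=(b^\dagger)^{n+a}|\mathrm{vac}\rangle$. This rescaling leaves the eigenvalues unchanged. After subtracting a constant,

$$h|a\rangle=\big[\tfrac12a(a-1)+\kappa a\big]|a\rangle,\qquad b^\dagger|a\rangle=|a+1\rangle,\qquad b|a\rangle=(n+a)|a-1\rangle .$$

The on-site energy is positive for all $a\ne0$, and only $|a|\le\nu$ matters up to order $\nu$. We may keep this whole range even for $n<\nu$, because the factor $n+a$ makes the states with $a<-n$ inaccessible. By (3), $E^{(k)}$ is a polynomial in $n$ of degree at most $k$ at fixed $\kappa$. The runs $n=1,\dots,\nu+1$ therefore determine it for all fillings.

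The argument uses only the following properties. Fix $d\ge1$ and a range $r\ge1$, and let $\Lambda\subset\mathbb Z^d$ be a rectangular box with $M$ sites. Distances are measured in the maximum norm, and "poly" means bounded by a fixed power of $\nu$.

1. Each site has $D$ basis states, with $D\ge2$ and $D$ poly. The terms $h_i$ and $v_i$ act on the cube $\mathcal B_i=(i+\{0,\dots,r\}^d)\cap\Lambda$.
2. The $h_i$ are diagonal and annihilate $|g\rangle=|0\cdots0\rangle$. All other basis states have unperturbed energy at least $\Delta>0$.
3. The matrix elements are complex rationals with a common denominator and poly many digits.

Two kinds of spectra are allowed.

- **Case (a).** The entries of the $h_i$ are integer combinations, with poly coefficients, of a fixed number of given rational energy scales. This includes the Bose-Hubbard model (scales 1 and $\kappa$), periodic models with fixed $D$, and disorder drawn from a finite set.
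- **Case (b).** The entries are arbitrary, but $\max_i\|h_i\|/\Delta$ is poly.

**Theorem 1.** *The corrections $E^{(1)},\dots,E^{(\nu)}$ can be computed deterministically in time (2). They are obtained exactly in case (a), and with error at most $2^{-p}$ per site, for any poly $p$, in case (b). They can also be computed with poly working memory in time $M\exp[O(\nu^{d/(d+1)}\log\nu\,\log D)]$.*

Time means bit operations, apart from factors of $\log M$ for addressing and summing over sites. The constants depend on $d$, $r$ and the powers hidden in "poly". The next two subsections give the proof.

### B. Corrections to the energy

We first reduce the problem to regions of poly size. Give each $v_i$ its own coupling $\lambda_i$, and consider a monomial in the expansion of $E$ that contains exactly the $\lambda_i$ with $i\in I$.

Suppose that $I$ splits into two nonempty parts more than $2r$ apart. Set all other couplings to zero, so that all sites outside $\bigcup_{i\in I}\mathcal B_i$ stay in $|0\rangle$. No $h_j$ touches the cubes of both parts. The Hamiltonian is then a sum of two operators on disjoint sets of sites, the energy is additive, and the monomial cannot occur. This is the usual connected cluster argument [1]. It shows that, up to order $\nu$, every $I$ that occurs has diameter less than $L=2r\nu$.

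For $j\in\Lambda$ and $\sigma\in\{0,1\}^d$, define the *window*

$$F_{j,\sigma}=\prod_{c=1}^d\{j_c+\sigma_c,\dots,j_c+L\}.$$

Let $E^{(k)}[F]$ be the correction obtained by keeping only the $v_i$ with $i\in F$. Then

$$E^{(k)}=\sum_{j\in\Lambda}\mathcal E^{(k)}_j,\qquad\mathcal E_j^{(k)}=\sum_\sigma(-1)^{\sigma_1+\dots+\sigma_d}E^{(k)}[F_{j,\sigma}]. \tag{9}$$

Indeed, the alternating sum retains a monomial exactly when $I\subset F_{j,0}$ and $\min_{i\in I}i_c=j_c$ for every $c$. This holds for exactly one $j$. In a translation-invariant model, a single $\mathcal E_j^{(k)}$ in the bulk is the correction per site in the thermodynamic limit.

Fix a window. Sites not acted on by its $v_i$ remain in $|0\rangle$, so only poly many sites and terms $h_i$ matter. Apply Lemma 1, taking for $\mathcal K$ the states that differ from $g$ on at most $\nu(r+1)^d$ sites. The energy of such a state is a sum of $O(\nu)$ entries of the $h_i$.

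In case (a), these energies belong to an explicit set $\Omega$ of poly size, so $Q$ has poly degree. In case (b), we may take $E_*=O(\nu\max_i\|h_i\|)$, and by (5) a poly value of $K$ gives the required accuracy. In both cases one $Q$ serves for all windows.

By (4) and (7), it remains to compute $\langle g|T^N|g\rangle$ in a window, modulo $\lambda^{\nu+1}$ and $\tau^{m+1}$, for poly many $N\le m$ of poly size.

### C. Computing high-order energy corrections

Choose as processes the individual matrix elements of the $v_i$. Each process is a multiple of $\bigotimes_{j\in\mathcal B_i}|a'_j\rangle\langle a_j|$, and we call $\mathcal B_i$ its cube. There are at most $D^{2(r+1)^d}$ processes for each $i$. The total number $\mathcal N$ of events is therefore poly.

**Choosing the walls.** Fix an integer $\ell>r$. For an axis $c$ and a residue $s\in\{0,\dots,\ell-1\}$, let

$$\mathcal W_{c,s}=\{j:\ (j_c-s)\bmod\ell\in\{0,\dots,r-1\}\}.$$

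This is a family of parallel walls of thickness $r$ and period $\ell$. Let $f_{c,s}(X)$ be the number of events of $X$ whose cubes meet $\mathcal W_{c,s}$. Call the collection $\mathbf f(X)$ of these $d\ell$ numbers the *profile* of $X$.

The cube $\mathcal B_i$ can meet $\mathcal W_{c,s}$ only if $s$ is congruent to one of the $2r$ numbers $i_c-r+1,\dots,i_c+r$. Hence, for $|X|\le\nu$,

$$\sum_sf_{c,s}(X)\le2r\nu. \tag{10}$$

For any profile $\mathbf f$, let $s_c(\mathbf f)$ be the smallest $s$ that minimizes $f_{c,s}$. Given a shift $\mathbf s=(s_1,\dots,s_d)$, call an event a *wall event* if its cube meets $\mathcal W_{\mathbf s}=\bigcup_c\mathcal W_{c,s_c}$. By (10), *for the shift $\mathbf s(\mathbf f(X))$ the set $X$ contains at most*

$$\nu_{\rm w}=\lfloor2dr\nu/\ell\rfloor$$

*wall events.*

The shift depends on $X$, and each $X$ must be counted exactly once. To achieve this, introduce $d\ell$ formal variables $z_{c,s}$. Let $z(\xi)$ be the product of those $z_{c,s}$ for which the cube of $\xi$ meets $\mathcal W_{c,s}$. Define

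$$G_{\mathbf s}(z)=\sum_X\lambda^{|X|}w(X)\prod_{\xi\in X}z(\xi), \tag{11}$$

where the sum is over all $X$ with $|X|\le\nu$ and at most $\nu_{\rm w}$ wall events for the shift $\mathbf s$. The coefficient of $z^{\mathbf f}$ in $G_{\mathbf s(\mathbf f)}$ contains every $X$ of profile $\mathbf f$ with $|X|\le\nu$, because the restriction on wall events is then automatic. Consequently

$$\langle g|T^N|g\rangle=\sum_{\mathbf f\in\{0,\dots,\nu\}^{d\ell}}[z^{\mathbf f}]\,G_{\mathbf s(\mathbf f)}(z)\quad\bmod\lambda^{\nu+1}. \tag{12}$$

**Factorization.** Fix $\mathbf s$. The sites outside $\mathcal W_{\mathbf s}$ form *cells* of at most $\ell^d$ sites. Distinct cells are more than $r$ apart, so no cube $\mathcal B_i$ meets two of them.

Now fix a set $Y$ of wall events, and sum over all $X$ whose wall events are exactly $Y$. This sum is the expectation value in $|g\rangle$ of $T^N$, after the factor belonging to each event $\xi$ has been replaced by

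- $\tau\lambda z(\xi)u_\xi$, if $\xi\in Y$;
- $1$, if $\xi$ is a wall event not in $Y$;
- $1+\tau\lambda z(\xi)u_\xi$, if $\xi$ is not a wall event.

Only the events of $Y$ change the wall sites. Each of them maps a configuration of the walls either to a single configuration or to zero. Following $Y$ in order therefore determines the configuration of the walls at every position in the product. The contribution vanishes if some event of $Y$ finds a wall site in the wrong state, or if the walls do not return to $0\cdots0$.

Otherwise, insert the known wall configuration into every factor, including the factors $1+\tau h_i$. Each factor becomes either a number or an operator on a single cell. Operators on different cells commute, and $|g\rangle$ is a product state. Hence

$$G_{\mathbf s}(z)=\sum_{|Y|\le\nu_{\rm w}}c_Y\prod_{\text{cells }C}\langle0\cdots0|O_{C,Y}|0\cdots0\rangle\quad\bmod\lambda^{\nu+1}. \tag{13}$$

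Here $c_Y$ is the product of the numerical factors, or zero for an inconsistent $Y$. The operator $O_{C,Y}$ is the ordered product of the poly many factors acting on $C$, each of which involves at most $(r+1)^d$ sites. Equation (13) sums all diagrams with a given history of the walls at once, which disposes of obstacle (i).

**Cost.** There are $\ell^d$ shifts, at most $(\mathcal N+1)^{\nu_{\rm w}}$ sets $Y$ for each, and poly many cells. A cell amplitude is found by applying its factors successively to a vector with at most $D^{\ell^d}$ entries.

The entries are truncated polynomials in $\tau$, $\lambda$ and the $z_{c,s}$. Each $z_{c,s}$ has degree at most $\nu$, so there are at most $(m+1)(\nu+1)^{d\ell+1}$ coefficients. Multiplying two such polynomials costs at most the square of this number.

Once the common denominator is cleared, each coefficient is a sum of at most $2^{\rm poly}$ products of poly many input integers. It therefore has poly many digits. The remaining steps (4), (7) and (9) take poly time. The time per site is thus

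$$\exp\Big[O\Big(\frac\nu\ell\log\nu+\ell^d\log D+\ell\log\nu\Big)\Big]. \tag{14}$$

The choice $\ell=r+\lceil\nu^{1/(d+1)}\rceil$ gives (2). For bounded $D$ and $d\ge2$, the choice $\ell\simeq(\nu\log\nu)^{1/(d+1)}$ gives the slightly better time $\exp[O((\nu\log\nu)^{d/(d+1)})]$ per site.

**Polynomial memory.** Only two kinds of objects above are large: the polynomials in $z$ and the cell vectors.

To avoid the polynomials, evaluate $G_{\mathbf s}$ at the points $z\in\{0,\dots,\nu\}^{d\ell}$, one at a time. By Lagrange interpolation in each variable, every coefficient in (12) is a weighted sum of these values. Each weight is a product of $d\ell$ one-variable weights and can be computed when needed. Looping over $\mathbf f$ and $z$ costs a factor $(\nu+1)^{2d\ell}$.

To avoid the vectors, split the product $O_{C,Y}$ in the middle, sum over the intermediate basis state, and recurse [15]. The recursion has depth $O(\log\nu)$ and stores poly many bits per level. It takes time $(2D^{\ell^d})^{O(\log\nu)}$. This replaces $\ell^d\log D$ in (14) by $\ell^d\log D\log\nu$, and completes the proof of Theorem 1. ∎

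### D. Corrections to expectation values and static susceptibilities

As in Ref. [2], expectation values and susceptibilities are the derivatives $\partial_xE$ and $\partial_x\partial_yE$, at $x=y=0$, of the energy of $H+xA+yB$.

Let $A$ and $B$ be sums of terms of range $r$, and use $V+xA+yB$ as the perturbation. The $k$th correction is a polynomial in $x,y$ of degree at most $k$. The coefficient of $x$ in order $\nu+1$ is the $\nu$th term of $\langle A\rangle$. The coefficient of $xy$ in order $\nu+2$ is the $\nu$th term of $\chi_{AB}$.

Both follow by interpolation from $(\nu+3)^2$ runs with integer $x,y$. In case (b), interpolation loses only poly many digits, which a larger $p$ absorbs. *The bounds of Theorem 1 therefore hold for these series too.* The choice $A=\sum_ib_i$, $B=A^\dagger$ gives the susceptibility used in Refs. [2,3] to locate the Mott transition.

A correlation function such as $\langle b_i^\dagger b_j\rangle$ can be treated at any separation. Take $A=b_i^\dagger b_j$ and work modulo $x^2$. By the additivity argument of Sec. III B, only terms within distance $O(\nu)$ of $i$ or $j$ matter, so a single window of poly size suffices.

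Each $X$ now contains at most one event from $A$. We leave this event out of the profile and always list it in $Y$, which costs a poly factor. It is a product over sites, so (13) still holds. Lemma 1 applies for all complex $|x|\le1$, and hence, by Cauchy's estimate, to the coefficient of $x$.

### E. More general quantum lattice models

Theorem 1 already covers frustration, complex couplings, multi-site terms, and finite-range Ising or density-density interactions in $H_0$. A periodic lattice with a basis is handled by grouping each unit cell into one site.

Fermions require one further remark. Let the site basis consist of Fock states, and let every $v_i$ conserve fermion parity. Up to a known sign, a process is then an ordered product of single-site operators of definite parity.

In the derivation of (13), every factor that does not come from $Y$ is even. Each event of $Y$ splits into pieces of definite parity on the walls and on the cells. Collecting the operators cell by cell therefore produces a sign that depends only on $Y$, and this sign is included in $c_Y$. The expectation value vanishes if one of the collected operators is odd, and it factorizes otherwise. *The bounds are thus unchanged for fermions.*

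### F. Cost of a prescribed accuracy

Consider qubits with $H_0=\sum_i\Delta_i|1\rangle\langle1|_i$, where $\Delta_i\ge\Delta$, and with Hermitian nearest-neighbor couplings of norm at most $J$. Theorem 2 of Ref. [8], for coordination number $2d$, states that the ground-state energy obeys

$$\Big|E(\lambda)-\sum_{k\le\nu}E^{(k)}\lambda^k\Big|\le2^{-16-\nu}M\Delta\qquad\text{for }|\lambda|\le\frac{2^{-18}\Delta}{2dJ}.$$

An absolute error $\delta\Delta$ therefore requires only $\nu=O(\log(M/\delta))$. Let the ratios $\Delta_i/\Delta$ be bounded, and let the input have poly many digits. Theorem 1(b) then gives the total energy in time

$$M\exp\!\Big[O\Big(\log^{d/(d+1)}\!\frac M\delta\,\log\log\frac M\delta\Big)\Big]=M\,(M/\delta)^{o(1)}. \tag{15}$$

The polynomial running time of Ref. [8] becomes almost linear in $M$ and subpolynomial in $1/\delta$.

More generally, take any fixed translation-invariant model of our class, and a fixed rational $\lambda$ inside the radius of convergence of one of its series per site. The truncation error decays geometrically, so *the series can be summed to accuracy $\epsilon$ in time $\epsilon^{-o(1)}$*. Subpolynomial dependence on the accuracy is known for thermal properties of chains [18,19]. I know of no earlier bound of this kind for interacting ground states in $d\ge2$.

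### G. Optimality of the exponent

One might hope to reach the exponent $1-1/d$ of Refs. [12,13]. The following reduction argues against this.

**Theorem 2.** *For each $d$ there is a constant $D_0$ with the following property. Consider Hermitian nearest-neighbor models with $D\le D_0$, with $h_i=1-|0\rangle\langle0|_i$, and with Gaussian-integer matrix elements of $O(\log\nu)$ digits. Suppose that $E^{(1)},\dots,E^{(\nu)}$ can be computed for all of them in time $M^{O(1)}\exp[O(\nu^\gamma)]$, where $\gamma>0$. Then 3-SAT with $q$ clauses can be decided in time $\exp[q^{\gamma(d+1)/d+o(1)}]$.*

*Proof.* We construct a machine that checks the formula, and then a perturbation whose closed chains are its accepting runs.

The formula has at most $3q$ variables. Tile a cubic lattice of side $O(q^{1/d}\log q)$ with blocks of side $O(\log q)$, and assign one block to each variable and to each clause. Each site carries a read-only symbol from a fixed alphabet. These symbols mark the block boundaries and spell out the type and address of each block. In a clause block they also give the addresses and signs of its three variables.

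Use this lattice as the tape of a nondeterministic Turing machine with one head. Each site also has a writable symbol, initially blank. The machine keeps $O(\log q)$ bits of notes in its current block and copies them along when it moves. Passing to an adjacent block, including the comparison of addresses, takes $(\log q)^{O(1)}$ steps.

The machine first writes a guessed truth value into each variable block. For each clause, it then visits the three variables and rejects if the clause is violated. If all clauses hold, it erases the tape, returns to the origin and accepts. This amounts to $O(q)$ journeys, each through $O(q^{1/d})$ blocks. The machine does not depend on the formula, and it runs for at most $\nu-2$ steps, with

$$\nu=q^{(d+1)/d}(\log q)^{O(1)}. \tag{16}$$

Let the state of a site consist of its writable symbol, the control state if the head is present, and a flag. The number $D_0$ of such states is constant. The state $|0\rangle$ is blank and has neither head nor flag. Let $P$ be the sum of the following processes, all with amplitude 1:

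- all steps of the machine, each acting on two neighboring sites, with the read-only symbols determining which steps are present on which bond;
- a start process at the origin, which acts on $|0\rangle$, creates the head and raises the flag;
- a stop process at the origin, which removes an accepting head and the flag.

The flag prevents the creation of a second head. Every closed chain of $P$ must therefore begin with the start process and follow an accepting run up to the stop process. Hence a closed chain of length between 1 and $\nu$ exists if and only if the formula is satisfiable.

Take $V=P$. If no such chain exists, all corrections up to order $\nu$ vanish. Otherwise, let $k$ be the shortest length of a closed chain. The omitted terms in (3) then vanish, so

$$E^{(k)}=\langle g|P(SP)^{k-1}|g\rangle .$$

This is a nonempty sum of terms of equal sign, and it is not zero.

Finally, $V_y=(1+\mathrm iy)P+(1-\mathrm iy)P^\dagger$ is Hermitian for real $y$, and its corrections up to order $\nu$ are polynomials in $y$ of degree at most $\nu$. Compute them for $y=0,\dots,\nu$, and evaluate the polynomials at $y=-\mathrm i$, where $V_y=2P$. This decides the formula with $\nu+1$ calls of the assumed algorithm, and (16) gives the stated time. ∎

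Replacing each site by a row of $\lceil\log_2D_0\rceil$ spins gives the same result for finite-range spin-$\frac12$ models.

The exponent in (2) is therefore optimal unless 3-SAT can be solved in time $\exp[O(q^c)]$ for some $c<1$. The assumption that this is impossible is unproved. It is weaker than the exponential time hypothesis, which has recently been reported to be false (see Ref. [20] and references therein). The underlying method, as described there, contracts networks of size $q$ in time $2^{O(q/\sqrt{\log q})}$, which does not contradict the weaker assumption. No optimality is claimed for the logarithm in (2).

## IV. Summary

The computation has three steps.

1. The lattice is reduced to windows of side $O(\nu)$ by Eq. (9).
2. In each window, the corrections are expressed through polynomially many moments by Lemma 1, and the moments through products of local factors by Eq. (7).
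3. These products are evaluated by Eqs. (12) and (13). One enumerates $O(\nu/\ell)$ events on walls of period $\ell$ and solves cells of at most $\ell^d$ sites separately.

Balancing $\nu/\ell$ against $\ell^d$ gives the exponent $d/(d+1)$.

## V. Conclusion

For finite-range quantum lattice models in fixed dimension, ground-state perturbation theory of order $\nu$ can be carried out in time $\exp[\nu^{d/(d+1)+o(1)}]$ per site and with polynomial memory. This replaces the factorial cost of process chains and the exponential cost of cluster methods. It retains the ability of the former to handle large on-site state spaces, including arbitrary bosonic filling. Under the assumption stated in Sec. III G, the exponent cannot be improved for the class as a whole.

The gain is asymptotic. The method has not been implemented, its polynomial prefactors are large, and its constants grow with $d$. I do not claim that it outperforms existing codes at the orders near ten that are customary for the Bose-Hubbard model. Long-range terms in $H_0$, which Ref. [2] permits, are not covered. Theorem 2 uses inhomogeneous couplings, so it leaves open whether a particular homogeneous model admits a still smaller exponent.
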